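\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Prob}[Th]{Problem}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title[The maximum number of spanning forests]{The maximum number of spanning forests of regular graphs up to a constant factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F(n,d)$ be the largest number of spanning forests of a $d$--regular graph on $n$ vertices. We determine $F(n,d)$ up to an absolute constant factor for all admissible $n$ and $d\geq 3$. For $d\geq 4$ it is of order
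$$\frac{\ln n}{nd\ln d}\left(\frac{(d-1)^{d-1}}{(d^2-2d-1)^{d/2-1}}\right)^n,$$
while $F(n,3)$ is of order $n^{-1/6}\sqrt{\ln n}\cdot 2^{3n/2}$. This improves the bound $d^n$ of Bencs and Csikv\'ari, and also the purely exponential bound that they conjectured and that Wu, Lu and Dong recently proved.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about how many spanning forests a regular graph can have. We write $F(G)$ for the number of spanning forests of a simple graph $G$, that is, of acyclic subsets of $E(G)$, and $\tau(G)$ for the number of its spanning trees. If $d<n$ and $dn$ is even, then $F(n,d)$ denotes the maximum of $F(G)$ over all $d$--regular graphs on $n$ vertices.

The model for our results is the following theorem on spanning trees.

\begin{Th}[McKay \cite{McKay}]\label{th:mckay}
For each $d\geq 3$ there is a constant $c_d$ such that every $d$--regular graph $G$ on $n$ vertices satisfies
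$$\tau(G)\leq c_d\,\frac{\ln n}{n}\left(\frac{(d-1)^{d-1}}{(d^2-2d)^{d/2-1}}\right)^n.$$
\end{Th}

Chung and Yau \cite{CY} later sharpened the constant. For forests even the base of the exponential was open for a long time. Put
$$\beta_d=\frac{(d-1)^{d-1}}{(d^2-2d-1)^{d/2-1}}.$$
Kahale and Schulman \cite{KS} showed that $F(n,d)^{1/n}\leq d+1/2+O(1/d)$. Bencs and Csikv\'ari \cite{BC2} improved this to $F(n,d)\leq d^n$. They also proved in \cite{BC1} that $F(G)^{1/v(G)}\to\beta_d$ along $d$--regular graphs whose girth tends to infinity (so $\beta_d\leq d$). This led them to conjecture the next statement, which has since been confirmed.

\begin{Th}[Wu, Lu and Dong \cite{WLD}]\label{th:WLD}
If $d\geq 3$, then $F(n,d)\leq \beta_d^n$.
\end{Th}

Unlike Theorem~\ref{th:mckay}, this bound has no factor that decays with $n$. We find the missing factor, uniformly in both parameters.

\begin{Th}\label{th:main}
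There is an absolute constant $c>0$ such that whenever $4\leq d<n$ and $dn$ is even,
$$c\,\frac{\ln n}{nd\ln d}\,\beta_d^n\leq F(n,d)\leq 800\,\frac{\ln n}{nd\ln d}\,\beta_d^n.$$
\end{Th}

For cubic graphs, where $\beta_3=2^{3/2}$, the analogue of McKay's theorem is false, and a different power of $n$ appears.

\begin{Th}\label{th:cubic}
There are absolute constants $c,c'>0$ such that for every even $n\geq 4$,
$$c\,\frac{\sqrt{\ln n}}{n^{1/6}}\,2^{3n/2}\leq F(n,3)\leq c'\,\frac{\sqrt{\ln n}}{n^{1/6}}\,2^{3n/2}.$$
\end{Th}

The reason for the difference is that $2^{-e(G)}F(G)$ is the probability that bond percolation with parameter $1/2$ is acyclic, and $1/2$ is the critical value of the $3$--regular tree. The exponent $1/6$ is familiar from the first cycles of the random graph process \cite{FKP}. In Theorem~\ref{th:cubic}, however, the upper bound holds for every cubic graph, with no assumption of expansion or symmetry.

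The proof of Theorem~\ref{th:main} builds on two recent facts about one polynomial. These are its expansion into edges and cycles, due to Wu, Lu and Dong \cite{WLD}, and its real-rootedness, due to Bencs, Borb\'enyi and Csikv\'ari \cite{BBC}; see also Purbhoo \cite{Pur} for a multivariate version. We express the power sums of its zeros through a Markov chain on paths. This makes it possible to compare $G$ with the infinite tree, in the spirit of McKay's comparison of closed walks. Theorem~\ref{th:cubic} needs a separate argument, which extracts cycles of the percolation from random walk loops.
\bigskip

\noindent\textbf{Notation.} Throughout, $G=(V,E)$ is a $d$--regular graph with $v(G)=n$ vertices and $e(G)$ edges, and
$$q=d-1,\qquad \lambda=\ln n/\ln d.$$
All constants implied by $O(\cdot)$ are absolute. The \emph{trace} of a walk is the subgraph formed by the vertices and edges it uses. A graph is \emph{unicyclic} if it is connected and has exactly one cycle. Closed walks have a distinguished starting vertex. A closed walk is \emph{contractible} if its lift to the infinite $d$--regular tree $\T_d$ is closed. The number of such walks of length $k$ from a given vertex is denoted by $W_k$. As $\T_d$ has spectral radius $2\sqrt q$, we have $W_k\leq(2\sqrt q)^k$.
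\bigskip

\noindent\textbf{Organization of this paper.} Section~\ref{sec:poly} introduces the polynomial and the Markov chain. Section~\ref{sec:cycles} contains two lemmas on cycles that are needed for both theorems. Theorem~\ref{th:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{th:cubic} in Section~\ref{sec:cubic}. Section~\ref{sec:revisited} returns to Theorem~\ref{th:WLD} and says what remains open.

\section{The polynomial $P_G(y)$}\label{sec:poly}

\begin{Def}
For a graph $H$ let
$$P_H(y)=\sum_{\mathcal S}(-2)^{|\mathcal S|}y^{v(H)-v(\mathcal S)},$$
where $\mathcal S$ runs over all families of pairwise vertex-disjoint edges and cycles of $H$, and $v(\mathcal S)$ is the number of vertices covered by $\mathcal S$.
\end{Def}

The definition gives $P_H'=\sum_uP_{H-u}$ and, for every vertex $u$ of $H$,
\begin{equation}\label{eq:rec}
P_H=yP_{H-u}-2\sum_{w\sim u}P_{H-u-w}-2\sum_{C\ni u}P_{H-V(C)},
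\end{equation}
where the last sum is over the cycles through $u$. We include the short proof of the next theorem for completeness.

\begin{Th}[Wu, Lu and Dong \cite{WLD}; Bencs, Borb\'enyi and Csikv\'ari \cite{BBC}]\label{th:poly}
All zeros of $P_G$ are real, and
$$P_G(d+1+h)=\sum_{F}\prod_{T}\bigl(1+h\,v(T)\bigr),$$
where $F$ runs over the spanning forests of $G$ and $T$ over the components of $F$.
\end{Th}

\begin{proof}
Write $A_H$ for the adjacency matrix of $H$. Expanding the determinants over permutations gives
$$P_G(y)=\sum_M(-1)^{|M|}\det\bigl(yI-A_{G-V(M)}\bigr),$$
where $M$ runs over the matchings. This is the value at $y_v\equiv y$ of
$$\prod_{uv\in E}(1-\partial_{y_u}\partial_{y_v})\det\bigl(\operatorname{diag}(y_v)-A_G\bigr).$$
The determinant is stable, that is, it does not vanish when all $y_v$ have positive imaginary part. The operators $1-\partial_{y_u}\partial_{y_v}$ preserve stability \cite{LS}. Hence $P_G$ is real-rooted.

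Let $y=d+1+h$. By the matrix-tree theorem, the determinant belonging to $M$ counts the rooted spanning forests whose root set contains $V(M)$, with weight $1+h$ for each further root. Adding $M$ to such a forest, we get a spanning forest in which every component carries either a root of weight $1+h$ or a marked edge of weight $-1$. So a component $T$ has total weight $(1+h)v(T)-(v(T)-1)=1+hv(T)$.
\end{proof}

Write
$$P_G(y)=\prod_{i=1}^n\bigl(y-(d+1)\alpha_i\bigr),\qquad \alpha_1\geq\dots\geq\alpha_n,\qquad s_k=\sum_{i=1}^n\alpha_i^k.$$
Theorem~\ref{th:poly} shows that $\alpha_1<1$, $P_G(d+1)=F(G)$ and $P'_G(d+1)=nF(G)$.

\subsection{A random worm}

Godsil \cite{God} interpreted the power sums of the zeros of the matching polynomial by tree-like walks, which are pictured in \cite{BC2} as the motion of a worm. For $P_G$ we need a worm that also erases loops, as in Wilson's algorithm \cite{Wil}.

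\begin{Def}
The \emph{worm} from $v$ is the following Markov chain on the paths $(v_0,\dots,v_j)$ with $v_0=v$, started from $(v)$. We call $v_j$ the \emph{head}. In each step the worm picks one of $d+1$ options uniformly at random: a neighbor $u$ of the head, or \emph{retreat}. If $u$ is not on the path, then it is appended. If $u=v_i$, then the path becomes $(v_0,\dots,v_i)$. A retreat deletes the head, and if nothing is left, then the worm \emph{dies}.
\end{Def}

\begin{Lemma}\label{lem:worm}
We have $s_k=\sum_{v\in V}\P(\text{the worm from $v$ equals $(v)$ at time $k$})$.
\end{Lemma}

\begin{proof}
Fix $v$, and let $\Pi(\gamma',\gamma)$ be the number of options that lead from the path $\gamma'$ to the path $\gamma$. Put $f(\gamma)=P_{G-V(\gamma)}(y)$. Suppose that $\gamma$ has head $u$, and let $\gamma^-$ be $\gamma$ without $u$. Then $\gamma$ is reached from $\gamma^-$ by one option (unless $\gamma^-$ is empty), and from each one-vertex extension of $\gamma$ by two options. It is also reached by one option from each longer extension that ends at a neighbor of $u$. Every cycle of $G-V(\gamma^-)$ through $u$ gives two such extensions. Hence \eqref{eq:rec} for $H=G-V(\gamma^-)$ says that
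$$yf(\gamma)-\sum_{\gamma'}f(\gamma')\Pi(\gamma',\gamma)=\begin{cases}P_G(y)&\text{if }\gamma=(v),\\0&\text{otherwise.}\end{cases}$$
So for large $y$ we have $P_{G-v}/P_G=\sum_{k\geq0}\Pi^k((v),(v))y^{-k-1}$. Now sum over $v$ and compare with $P_G'/P_G=\sum_{k\geq 0}(d+1)^ks_ky^{-k-1}$.
\end{proof}

In particular $s_k\geq0$ for all odd $k$, which forces $|\alpha_i|\leq\alpha_1<1$ for all $i$. Therefore
\begin{equation}\label{eq:graph}
\sum_{k\geq0}s_k=(d+1)n,\qquad \ln F(G)=n\ln(d+1)-\sum_{k\geq1}\frac{s_k}{k}.
\end{equation}

\subsection{Comparison with the infinite tree}

Let $d\geq4$, and let $m_k$ be the probability that the worm on $\T_d$ is a single vertex at time $k$. A closed walk in $\T_d$ makes half of its steps towards the root, and each of these can be made by two options. So $m_k=0$ for odd $k$, and
$$m_k=\frac{2^{k/2}W_k}{(d+1)^k}\leq\rho^k,\qquad\text{where }\ \rho^2=\frac{8(d-1)}{(d+1)^2}\leq\frac{24}{25}.$$
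For $y\geq d+1$ write $y=\xi+2q/\xi$ with $\xi\geq q$. The usual first-return decomposition gives
$$\sum_{k\geq0}\frac{2^{k/2}W_k}{y^{k+1}}=\frac1{y-2d/\xi}=\frac{\xi}{\xi^2-2}=\frac{\mathrm d}{\mathrm dy}\ln\frac{\xi^{d-1}}{(\xi^2-2)^{d/2-1}}.$$
The logarithm is $\ln y+o(1)$ as $y\to\infty$, and $\xi=q$ at $y=d+1$. Hence
\begin{equation}\label{eq:tree}
\sum_{k\geq0}m_k=\frac{(d+1)q}{q^2-2},\qquad\ln\beta_d=\ln(d+1)-\sum_{k\geq1}\frac{m_k}{k}.
\end{equation}
We compare the two sequences through their partial sums $S_k=\sum_{j=0}^k(s_j-nm_j)$.

\begin{Lemma}\label{lem:compare}
We have $S_k\geq0$ for every $k$.
\end{Lemma}

\begin{proof}
Let $u_t(j)$ be the probability that a worm with $j$ vertices on $\T_d$ dies within $t$ steps, with $u_t(0)=1$. This is non-increasing in $j$, because on $\T_d$ the worm loses only one vertex at a time. We claim that a worm with $j$ vertices on $G$ dies within $t$ steps with probability at least $u_t(j)$. For $j=1$ the number of vertices after one step has the same law on both graphs. For $j\geq2$ the worm on $\T_d$ grows with probability $q/(d+1)$ and otherwise loses one vertex. The worm on $G$ grows with at most this probability and otherwise loses at least one vertex. So the claim follows by induction on $t$.

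By Lemma~\ref{lem:worm}, $\frac1{d+1}\sum_{j\leq k}s_j$ is the sum over $v$ of the probability that the worm from $v$ dies within $k+1$ steps. Likewise $\frac1{d+1}\sum_{j\leq k}m_j=u_{k+1}(1)$. This proves the lemma.
\end{proof}

Since $S_0=0$, equations \eqref{eq:graph} and \eqref{eq:tree} and partial summation yield
\begin{equation}\label{eq:Delta}
\Delta(G):=\ln\frac{\beta_d^n}{F(G)}=\sum_{k\geq1}\frac{s_k-nm_k}{k}=\sum_{k\geq1}\frac{S_k}{k(k+1)}
\end{equation}
and
\begin{equation}\label{eq:N}
N:=\lim_{k\to\infty}S_k=dn\,\frac{q^2-4}{q^2-2}\geq\frac57\,dn.
\end{equation}

\section{Two lemmas on cycles}\label{sec:cycles}

In this section $d\geq3$. A closed walk in a unicyclic graph crosses every edge of the oriented cycle the same net number of times. We call this number its \emph{winding number}. It is zero exactly if the walk is contractible. The following estimate is a form of the count behind the trace formula for regular graphs.

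\begin{Lemma}\label{lem:wind}
Let $C$ be an oriented cycle of length $\ell$ in $G$, let $r\geq1$, and put $j=(k-r\ell)/2$. Consider the closed walks of length $k$ whose trace is unicyclic with cycle $C$ and whose winding number is $r$. There are at most $\ell\binom kjq^j$ of them, and there are none unless $j$ is a non-negative integer.
\end{Lemma}

\begin{proof}
The infinite $d$--regular unicyclic graph with a cycle of length $\ell$ covers $G$ in such a way that its cycle is mapped onto $C$. Our walks lift to closed walks of this cover, so we count there. Direct the cycle as $C$, and all other edges towards the cycle. Every vertex has one outgoing and $q$ incoming edges, and we number the latter. A closed walk with winding number $r$ makes exactly $j$ backward steps. Its \emph{code} records the positions of these steps and the numbers of the edges used in them. There are $\binom kjq^j$ codes, and a walk is determined by its code and its starting vertex $v$.

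Fix a code. Deleting a backward step together with an immediately following forward step does not change the endpoint of a walk. Repeating this leaves $i+r\ell$ forward steps followed by $i$ prescribed backward steps, for some $i$. Let $u$ be the vertex reached from $v$ by $i+r\ell$ forward steps. If the walk is closed, then $u$ determines $v$, and $u$ is also reached from $v$ by $i$ forward steps. Thus $r\ell$ forward steps lead from $u$ to itself, and so $u$ lies on the cycle. This leaves at most $\ell$ choices for $v$.
\end{proof}

Our lower bounds come from random graphs of large girth. Attach $d$ half-edges to each of $n$ vertices. A \emph{pairing} is a perfect matching of the half-edges, and it defines a $d$--regular multigraph. The next lemma is a standard switching argument; compare \cite{MWW}.

\begin{Lemma}\label{lem:switch}
Let $dn$ be even, $g\geq3$ and $\eta:=4d^{g-2}/n\leq1/3$. Then pairings of girth at least $g$ exist, and a uniformly random one has the following properties.

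\textup{(a)} Conditionally on containing $m<n$ given pairs, it matches two further given half-edges with probability at most $1/((1-\eta)dn-2m)$.

\textup{(b)} The expected number of its cycles of length $\ell$ is at most $\frac1{2\ell}\bigl(\frac q{1-\eta}\bigr)^\ell$.
\end{Lemma}

\begin{proof}
The distance of two half-edges means the distance of their vertices. Let $ab$ be a pair in some pairing. Call an ordered pair $(a',b')$ of the pairing \emph{far} if both $\operatorname{dist}(a,a')$ and $\operatorname{dist}(b,b')$ are at least $g-1$. At most $4d^{g-1}=\eta dn$ of the $dn$ ordered pairs are not far. For a far pair, replace $ab,a'b'$ by $aa',bb'$. A cycle that uses exactly one new edge has length at least $g$. A cycle that uses both contains an old path from $a$ to $b'$ or from $a$ to $b$. In the first case its length is at least $g$. In the second case it is longer than some old cycle through $ab$.

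If the girth is less than $g$, then we take $ab$ on a shortest cycle. The switch decreases the number of cycles of that length and creates no shorter one. Repeating this proves existence.

If the girth is at least $g$, then the switch preserves this. There are at least $(1-\eta)dn-2m$ switches that leave the $m$ given pairs intact. Given $a$ and $b$, the new pairing determines both the old one and $(a',b')$. This proves (a).

For $i<n$ we have $(1-\eta)dn-2i\geq(1-\eta)d(n-i)$. For $\ell\geq 3$ there are $\frac1{2\ell}(dq)^\ell\prod_{i<\ell}(n-i)$ sets of pairs that form a cycle of length $\ell$. So (b) follows from (a).
\end{proof}

We always apply this lemma with
\begin{equation}\label{eq:g}
g=\max(3,\lfloor\lambda/2\rfloor),\qquad\text{so that}\quad g\geq\frac\lambda3\quad\text{and}\quad\eta\leq\frac{4\max(d,\sqrt n)}{n}.
\end{equation}

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

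Let $4\leq d<n$, and let $k_0$ be the least even integer with $\rho^{k_0}\leq1/(25n)$. Then
\begin{equation}\label{eq:k0}
n\sum_{k\geq k_0}m_k\leq\frac{n\rho^{k_0}}{1-\rho^2}\leq1\qquad\text{and}\qquad\lambda\leq k_0\leq206\lambda.
\end{equation}
The lower bound on $k_0$ follows from $\rho\geq1/d$. For the upper bound we use $\ln\rho^{-2}\geq\frac1{34}\ln d$. This holds at $d=4$, and the derivatives in $d$ satisfy $\frac{d-3}{d^2-1}\geq\frac1{34d}$ for $d\geq 4$. Since $25n\leq n^3$, we get $k_0\leq2+204\lambda$.

\subsection{The upper bound}

The idea is that $S_k$ has to climb to $N$, and that real-rootedness does not let it climb slowly. Let $k\geq k_0$ and $m=k-k_0+1$, and put $b_i=\alpha_i^{k_0}/(1-\alpha_i)$. These numbers are non-negative, because the $\alpha_i$ are real and $k_0$ is even. By \eqref{eq:k0} and \eqref{eq:N},
$$S_k+1\geq S_{k_0-1}+\sum_{i=1}^nb_i(1-\alpha_i^m)\qquad\text{and}\qquad S_{k_0-1}+\sum_{i=1}^nb_i\geq N.$$
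We have $S_{k_0-1}\geq0$ by Lemma~\ref{lem:compare}, and $\alpha_i^m\leq\alpha_1^m<1$. Replacing every $\alpha_i^m$ by $\alpha_1^m$, or keeping only the term $i=1$, we get
$$S_k+1\geq\max\Bigl((1-\alpha_1^m)N,\ \sum_{j=k_0}^k\alpha_1^j\Bigr).$$
Let $\theta=1-1/N$. If $\alpha_1\leq\theta$, then the first expression is at least $(1-\theta^m)N=\sum_{j=0}^{m-1}\theta^j$. If $\alpha_1\geq\theta$, then we use the second one. In both cases
$$S_k\geq\sum_{j=k_0}^k\theta^j-1.$$
Insert this into \eqref{eq:Delta}, and use Lemma~\ref{lem:compare} for $k<k_0$. Then
$$\Delta(G)\geq\sum_{j\geq k_0}\frac{\theta^j}{j}-\frac1{k_0}\geq\ln N-\sum_{j=1}^{k_0}\frac1j\geq\ln\frac N{ek_0}.$$
By \eqref{eq:N} and \eqref{eq:k0},
$$\frac{F(G)}{\beta_d^n}\leq\frac{ek_0}N\leq\frac{7e\cdot206}{5}\cdot\frac\lambda{dn}<\frac{800\lambda}{dn}.$$

\subsection{The lower bound}

We need a graph with $\Delta(G)\leq\ln(dn/\lambda)+O(1)$. We may assume that $n$ is larger than a suitable absolute constant, as this excludes only finitely many pairs $(n,d)$. Let $\varepsilon=10^{-6}$.

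\begin{Prop}\label{prop:moments}
Let $n$ be large and $d\leq\varepsilon n$. Let $G$ be the random graph of Lemma~\ref{lem:switch}, with $g$ as in \eqref{eq:g}. Then $s_k\leq nm_k$ for $k<g$, and $\E s_k\leq nm_k+1.1$ for $k\leq k_0$.
\end{Prop}

\begin{proof}
By \eqref{eq:g} and \eqref{eq:k0}, the product $\eta k_0$ is at most $824n^{-1/2}\ln n$ if $d\leq\sqrt n$, and at most $1648\varepsilon$ otherwise. So Lemma~\ref{lem:switch} applies, and $(1-\eta)^{-k_0}\leq1.01$.

If a worm is a single vertex at time $k$, then its head has followed a closed walk $Y$ of length $k$, and $Y$ determines all states of the worm. The steps of $Y$ are partitioned into the erased loops. Each of these is a cycle or has length two. If $\sigma(Y)$ of them have length two, then Lemma~\ref{lem:worm} gives
$$s_k=\sum_Y\frac{2^{\sigma(Y)}}{(d+1)^k}.$$
We split this sum into three parts.

As $\sigma(Y)\leq k/2$, the contractible walks contribute at most $nm_k$. For $k<g$ there are no other closed walks.

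Next let $Y$ be non-contractible with a unicyclic trace. It winds $r\geq1$ times around an oriented cycle of some length $\ell$. This cycle is erased at least $r$ times, so $\sigma(Y)\leq j=(k-r\ell)/2$. By Lemmas~\ref{lem:wind} and \ref{lem:switch}(b), the expected contribution of these walks is at most
$$\frac{1.01}{(d+1)^k}\sum_{0\leq j<k/2}\binom kj(2q)^j\sum_{\substack{\ell\geq3\\ \ell\mid k-2j}}q^\ell\leq\frac{1.01\cdot1.06}{(d+1)^k}\sum_{j=0}^k\binom kj2^jq^{k-j}\leq1.08.$$
Here we used that for $m=k-2j$ proper divisors $\ell\geq3$ exist only if $m\geq6$. They then contribute at most $\frac32q^{m/2}\leq0.06q^m$ to the inner sum.

In the remaining case the trace has at least two independent cycles. Run the worm from a fixed vertex, and reveal each pair when it is first used. A step creates a new cycle in the trace only if it reveals a pair leading to a vertex that has already been visited. By Lemma~\ref{lem:switch}(a) this has conditional probability at most $dk/((1-\eta)dn-2k)\leq2k/n$. It has to happen twice. So the expected contribution is at most $n\binom k2(2k/n)^2$, which is less than $0.02$ for large $n$, since $k\leq206\ln n$.
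\end{proof}

Suppose first that $d\leq\varepsilon n$, and put $\Delta_0=\sum_{k=1}^{k_0}(s_k-nm_k)/k$. By Lemma~\ref{lem:compare} and partial summation we have $\Delta_0\geq0$. Proposition~\ref{prop:moments} gives
$$\E\Delta_0\leq1.1\,k_0/g\leq680\qquad\text{and}\qquad\E s_{k_0}\leq1.14.$$
By Markov's inequality, $\P(\Delta_0>3400)\leq0.2$ and $\P(s_{k_0}>3/2)\leq0.76$. Fix a graph for which neither event occurs. Then $|\alpha_i|^{k_0}\leq3/4$ for $i\geq2$, and hence $s_k\leq1+2(3/4)^{k/k_0}$ for $k\geq k_0$. We use this for $k_0<k\leq dn$, and the first identity of \eqref{eq:graph} for $k>dn$. This gives
$$\Delta(G)\leq\Delta_0+\sum_{k_0<k\leq dn}\frac{1+2(3/4)^{k/k_0}}k+\frac{(d+1)n}{dn}\leq\ln\frac{dn}{k_0}+O(1),$$
which suffices because $k_0\geq\lambda$.

Now let $d>\varepsilon n$. Then $\lambda=O(1)$, and since $\beta_d\leq d$, it is enough to find a graph with $\tau(G)\geq cd^{n-1}/n$. Take the circulant graph on $\mathbb Z_n$ with generators $\pm1,\dots,\pm\lfloor d/2\rfloor$, together with $n/2$ if $d$ is odd. Put $m=2\lfloor d/2\rfloor+1\geq d$. The Laplacian eigenvalue of a non-trivial character is at least $m-\sin(m\varphi)/\sin\varphi$ for some $\varphi\in[\pi/n,\pi/2]$. If $m\varphi\geq2$, then the fraction is at most $\pi m/4$. Otherwise $\varepsilon\pi\leq m\varphi<2$, and the fraction is $(1+o(1))m\sin(m\varphi)/(m\varphi)$ as $n\to\infty$. So the non-trivial eigenvalues $x_2,\dots,x_n$ of $A_G/d$ are bounded away from $1$ by an absolute constant. They satisfy $\sum x_i=-1$ and $\sum x_i^2\leq n/d\leq1/\varepsilon$. By the matrix-tree theorem,
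$$\ln\frac{n\tau(G)}{d^{n-1}}=\sum_{i=2}^n\ln(1-x_i)\geq-\sum_{i=2}^n\bigl(x_i+O(x_i^2)\bigr)\geq-O(1).$$
This completes the proof of Theorem~\ref{th:main}.\qed

\section{Proof of Theorem~\ref{th:cubic}}\label{sec:cubic}

In this section $d=3$, and we may again assume that $n$ is large. In \emph{$p$-percolation} the edges of $G$ are open independently with probability $p$. The components of the open subgraph are called \emph{clusters}. Let
$$\Phi(G)=2^{-3n/2}F(G)=\P(\text{$\tfrac12$-percolation has no open cycle}).$$
We use Harris' inequality \cite{Har} several times: under a product measure, two increasing (or two decreasing) functions have non-negative covariance.

\subsection{Long cycles and the lower bound}

The next lemma adapts the thin level argument of Nachmias and Peres \cite{NP}.

\begin{Lemma}\label{lem:long}
Consider $p$-percolation on a cubic graph with $p\leq1/2$, possibly conditioned on a non-empty decreasing event. For $R\geq5$, the expected number of clusters that contain a cycle and have girth at least $R$ is $O(n/R^3)$.
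\end{Lemma}

\begin{proof}
Consider first unconditioned percolation on graphs of maximum degree at most $3$. Let $f_m$ be the supremum of the probability that an open path of length $m$ starts at a given vertex of degree at most $2$. By Harris' inequality $1-f_m\geq(1-f_{m-1}/2)^2$, so $f_m\leq4/(m+4)$ by induction.

Now fix $v\in V$, and let $\mathcal C_v$ be its cluster. Level $j$ consists of the vertices at distance $j$ from $v$ in $\mathcal C_v$, and $Z_j$ is its size. Let $j\geq1$, and reveal all edges incident to the levels below $j$. The law of the other edges is a product measure conditioned on a decreasing event. By Harris' inequality, $Z_{j+m}>0$ has conditional probability at most $Z_jf_m$. In particular, $\P(Z_r>0)\leq\frac32f_{r-1}\leq6/r$ for all $r\geq 1$.

Let $r=\lfloor(R-1)/4\rfloor$. If $\mathcal C_v$ is one of the clusters to be counted, then $Z_{2r}>0$. For an integer $w\geq1$, call a level $j\geq r$ \emph{thin} if $1\leq Z_j\leq w$. Let $j_1$ be the first thin level, and let $j_{i+1}$ be the first thin level that is at least $j_i+8w$. Given the exploration up to level $j_i$, the level $j_{i+1}$ exists with probability at most $1/2$. If $Z_{2r}>0$ and $|\mathcal C_v|\leq rw/2$, then there are at least $r/2$ thin levels, so at least $r/(16w)$ of the $j_i$ exist. Therefore
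$$\P(Z_{2r}>0,\ |\mathcal C_v|\leq rw/2)\leq\frac{12}r\,2^{-r/(16w)}.$$
Splitting according to $rw/4<|\mathcal C_v|\leq rw/2$, where $w$ runs over the powers of two, we get
$$\E\,\frac{\mathbf 1_{\{Z_{2r}>0\}}}{|\mathcal C_v|}\leq\frac{48}{r^3}\sum_w\frac rw\,2^{-r/(16w)}=O(r^{-3}).$$
Summing over $v$ proves the lemma.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:cubic}]
Let $R=Bn^{1/3}$, where the constant $B$ is so large that the bound of Lemma~\ref{lem:long} is at most $1/2$. Choose $g$ as in \eqref{eq:g}, so that $\eta R=o(1)$. By Lemma~\ref{lem:switch}(b) there is a cubic graph of girth at least $g$ whose cycles satisfy
$$\sum_{|C|<R}2^{-|C|}\leq\sum_{g\leq\ell<R}\frac{1+O(\eta\ell)}{2\ell}\leq\frac12\ln\frac Rg+O(1).$$
By Harris' inequality, the probability that no cycle shorter than $R$ is open in $\frac12$-percolation is at least
$$\prod_{|C|<R}\bigl(1-2^{-|C|}\bigr)\geq\exp\Bigl(-(1+2^{1-g})\sum_{|C|<R}2^{-|C|}\Bigr)\geq c\sqrt{g/R}.$$
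Conditionally on this decreasing event, there is no open cycle at all with probability at least $1/2$, by Lemma~\ref{lem:long}. Since $g\geq\lambda/3$, we are done.
\end{proof}

\subsection{Clusters with cycles}

For the upper bound let $G$ be any cubic graph. Given a parameter $K\geq3$, we consider $p$-percolation with
$$p=\frac1{2(1+1/K)}.$$
Let $a_\ell$ be the expected number of clusters of girth $\ell<\infty$, and put
$$U=\sum_\ell a_\ell,\qquad U_1=\sum_\ell a_\ell(1+1/K)^{-\ell},\qquad\Lambda=\sum_\ell\ell a_\ell.$$
List the cycles of $G$ as $C_1,C_2,\dots$ in order of non-decreasing length. Call a cycle \emph{first} if it is open and its cluster contains no earlier open cycle. Then $a_\ell$ is the expected number of first cycles of length $\ell$. The following is the Boppana--Spencer proof of Janson's inequality \cite{BS}.

\begin{Lemma}\label{lem:janson}
We have $\Phi(G)\leq e^{-U}$.
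\end{Lemma}

\begin{proof}
Let $B_i$ be the event that $C_i$ is open. Let $D_i$ be the event that no earlier cycle sharing an edge with $C_i$ is open, and $E_i$ the event that no other earlier cycle is open. Then $B_i$ and $E_i$ are independent, and Harris' inequality gives
$$\P(B_i\mid D_iE_i)\geq\P(B_iD_i\mid E_i)=\P(B_i)\P(D_i\mid B_iE_i)\geq\P(B_iD_i)\geq\P(C_i\text{ is first}).$$
Since $p\leq1/2$, we conclude that $\Phi(G)\leq\prod_i(1-\P(B_i\mid D_iE_i))\leq e^{-U}$.
\end{proof}

For a walk $Y$, let $\cl Y$ be the union of the trace of $Y$ and all clusters that meet it. If $Y$ has $k$ steps, then we give it the weight
$$\mu_t(Y)=e^{-t}\frac{(t/3)^k}{k!}.$$
Thus $\mu_t/n$ is the law of a simple random walk that starts at a uniform vertex and makes a Poisson number of steps with mean $t$.

\begin{Lemma}\label{lem:tree}
Let $1\leq t\leq K$, and let $Y$ have law $\mu_t/n$, independently of the percolation. Then
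$$\P(\cl Y\text{ is not a tree})=O(tK\Lambda/n).$$
\end{Lemma}

\begin{proof}
Condition on $Y$ having $j$ steps. If $\cl Y$ is not a tree, then take a shortest subwalk $Y'$ for which $\cl{Y'}$ is not a tree.

Suppose that $Y'$ is a single vertex, so that it lies in a cluster with a cycle. Given that a cycle $C$ is open, the event that $C$ is first is decreasing. The size of its cluster is increasing, and has mean at most $|C|(1+\frac32\sum_{i\geq1}(2p)^i)\leq3K|C|$. By Harris' inequality, the expected number of vertices in clusters with a cycle is at most $3K\Lambda$. So this case has probability at most $3(j+1)K\Lambda/n$.

Otherwise let $Y''$ be $Y'$ without its last step. Both $\cl{Y''}$ and the cluster of the last vertex of $Y'$ are trees. If they were disjoint, then $\cl{Y'}$ would be a tree. So the cluster is contained in $\cl{Y''}$, and $\cl{Y'}$ arises from $\cl{Y''}$ by adding one edge. Hence $\cl{Y'}$ is unicyclic, and the last edge of $Y'$ lies on its cycle $C$ and is used only once by $Y'$. By symmetry the same holds for the first edge.

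Erase backtracking steps from $Y'$ as long as possible, and call the result $\gamma$. The first and the last step survive. A non-backtracking walk in $\cl{Y'}$ cannot return to $C$ after leaving it, so $\gamma$ runs along $C$, and its edges are distinct. The other edges of $C$ are not used by $Y'$. This is clear if $Y'$ has one step. If it has more, then deleting its first and last edge from $\cl{Y'}$ separates these edges from the middle part of $Y'$. So they are open, and the following event $\mathcal E_\gamma$ occurs: $\cl\gamma$ is unicyclic and $\gamma$ runs along its cycle.

Now fix a non-backtracking walk $\gamma$ of length $m$ with distinct edges, where $1\leq m\leq j$. The Green function of the simple random walk on $\T_3$ equals $2^{1-m}$ at distance $m$. So the expected number of subwalks of $Y$ that reduce to $\gamma$ is at most $(j+1)2^{1-m}/n$. The event $\mathcal E_\gamma$ does not depend on the states of the edges of $\gamma$. Summing over all such $\gamma$ of length $m$, we get
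$$\sum_\gamma\P(\mathcal E_\gamma)=p^{-m}\sum_\gamma\P(\mathcal E_\gamma\text{ and $\gamma$ is open})\leq2p^{-m}\Lambda,$$
since a unicyclic cluster of girth $\ell$ is counted at most $2\ell$ times. As $(2p)^{-m}\leq e^{j/K}$, the second case has probability at most $4j(j+1)e^{j/K}\Lambda/n$. It remains to average over $j$, using that $\E\, j(j+1)e^{j/K}=O(t^2)$ for $1\leq t\leq K$.
\end{proof}

\subsection{Cycles from random walk loops}

Call a closed walk $Y$ \emph{good} if $\cl Y$ is unicyclic and $Y$ has winding number $\pm1$. Let
$$\Gamma(t)=\sum_{Y\text{ closed}}\mu_t(Y)\,\P(Y\text{ is good}).$$
Integrating $\mu_t$ against $\mathrm dt/t$ gives the random walk loop measure; see \cite{LeJan}.

\begin{Lemma}\label{lem:loops}
We have $\displaystyle U_1\geq\frac12\int_0^\infty e^{-3t/K}\,\Gamma(t)\,\frac{\mathrm dt}t$.
\end{Lemma}

\begin{proof}
For a cycle $C$ of length $\ell$, let $\pi_C$ be the probability that its cluster is unicyclic, given that $C$ is open. Then $a_\ell\geq\sum_{|C|=\ell}p^\ell\pi_C$. A walk $Y$ of length $k$ can be good only if its trace is unicyclic and it winds once around the cycle $C$ of the trace. In that case $\P(Y\text{ is good})\leq\pi_C$, and since $k\geq\ell=|C|$,
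$$\int_0^\infty e^{-3t/K}\mu_t(Y)\,\frac{\mathrm dt}t=\frac{(1+3/K)^{-k}}{k3^k}\leq\frac{(1+1/K)^{-2\ell}}{k3^k}.$$
By Lemma~\ref{lem:wind}, the sum of $1/(k3^k)$ over the walks belonging to $C$ is at most
$$2\sum_{j\geq0}\frac\ell{\ell+2j}\binom{\ell+2j}j\frac{2^j}{3^{\ell+2j}}=2\cdot2^{-\ell}.$$
Indeed, by the ballot theorem this series is the probability that a $\pm1$ walk from $0$, which steps up with probability $1/3$, ever reaches $\ell$. So the integral in the lemma is at most $2\sum_C\pi_Cp^{|C|}(1+1/K)^{-|C|}\leq2U_1$.
\end{proof}

For $H\subseteq V$ let $Q_t=\exp\bigl(t(\frac13A_{G[H]}-I)\bigr)$. Its entry $Q_t(u,v)$ is the $\mu_t$-weight of the walks from $u$ to $v$ inside $H$. The matrix $Q_t$ is positive definite, and its diagonal entries are non-increasing in $t$. Note also that the contractible closed walks from a given vertex have $\mu_t$-weight at most
\begin{equation}\label{eq:contr}
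e^{-t(1-2\sqrt2/3)}\leq e^{-t/20}.
\end{equation}

\begin{Lemma}\label{lem:three}
Let $3\leq t\leq K$ and $D\subseteq H$, and suppose that $Q_{t/3}(v,v)\leq M/n$ for all $v\in D$. Let $Q$ be the principal submatrix of $Q_{t/3}$ on $D$. Then
$$\Gamma(t)\geq\tr Q^3-ne^{-t/20}-O(MtK\Lambda/n).$$
\end{Lemma}

\begin{proof}
Consider the triples $(Y_1,Y_2,Y_3)$ of walks inside $H$, with endpoints in $D$, whose concatenation is a closed walk $Y$. Give such a triple the weight $\prod_i\mu_{t/3}(Y_i)$. The total weight is $\tr Q^3$. By the multinomial theorem, the triples with a given $Y$ have weight at most $\mu_t(Y)$.

Discard the triples for which $Y$ is contractible. By \eqref{eq:contr} their weight is at most $ne^{-t/20}$. Discard also those for which $\cl{Y_1Y_2}$ is not a tree. All entries of $Q$ are at most $M/n$ by positive definiteness. So, summing over $Y_3$ first, we see that their expected weight is at most
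$$\frac Mn\sum_{Y'}\mu_{2t/3}(Y')\,\P(\cl{Y'}\text{ is not a tree})=O(MtK\Lambda/n)$$
by Lemma~\ref{lem:tree}. Do the same for $\cl{Y_2Y_3}$ and $\cl{Y_3Y_1}$.

We claim that $Y$ is good for every remaining triple. The graphs $\cl{Y_i}$ and their pairwise unions are trees. So their pairwise intersections are trees, and their common intersection is a tree or empty. By inclusion-exclusion, the connected graph $\cl Y$ satisfies $v(\cl Y)-e(\cl Y)\in\{0,1\}$. As $Y$ is not contractible, $\cl Y$ is unicyclic and the winding number is not zero. Take an edge of the cycle outside $\cl{Y_1Y_2}$. The walk $Y_3$ stays in a tree, so it crosses this edge a net number of times in $\{-1,0,1\}$. Hence the winding number is $\pm1$.
\end{proof}

\subsection{The upper bound}

We may assume that $\Phi(G)\geq1/n$. By Lemma~\ref{lem:janson} we then have $U\leq\ln n$ for every choice of $K$. We will use the lemmas above twice. A small $K$ gives a bound on $\tr Q_t$, and then $K=n^{1/3}$ gives the theorem.
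\medskip

\noindent\emph{Step 1: removing short cycles.} Let $g_0=\lceil\frac14\log_2n\rceil$, and take a maximal family of vertex-disjoint cycles shorter than $g_0$. If it has $m$ members, then $1/n\leq\Phi(G)\leq(1-n^{-1/4})^m$, so $m\leq n^{1/4}\ln n$. Let $H$ be the set of uncovered vertices. Then $|V\setminus H|\leq n^{1/3}$, and every closed walk in $H$ shorter than $g_0$ is contractible. A Poisson variable with mean $g_0/10$ is at least $g_0$ with probability at most $(e/10)^{g_0}$. So \eqref{eq:contr} gives $Q_{g_0/10}(v,v)\leq e^{-g_0/200}+(e/10)^{g_0}$. With $\delta=1/600$ it follows that
\begin{equation}\label{eq:diag}
Q_t(v,v)\leq n^{-\delta}\qquad\text{for all }v\in H\text{ and }t\geq\ln n.
\end{equation}
Put $t_0=40\ln n$, so that $ne^{-t/20}\leq1/n$ for $t\geq t_0$.
\medskip

\noindent\emph{Step 2: bounding the trace.} Take $K=n^{\delta/4}$. There are at most $n2^\ell/\ell$ cycles of length $\ell$, so $\ell a_\ell\leq n2^{-\ell/K}$. Splitting the sum at $\ell=K\log_2n$, we get
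$$\Lambda\leq UK\log_2n+O(K)=O(K\ln^2n).$$
Let $t_0\leq t\leq K$. By \eqref{eq:diag} we can apply Lemma~\ref{lem:three} with $D=H$ and $M=n^{1-\delta}$. Its last term is $O(n^{-\delta}K^3\ln^2n)=o(1)$, and so $\Gamma(t)\geq\tr Q_t-1$. Since $\tr Q_t$ is non-increasing, Lemma~\ref{lem:loops} gives
$$\ln n\geq U_1\geq\frac1{2e^3}\,(\tr Q_t-1)\ln\frac t{t_0}.$$
Taking $t=2t_0$ and $t=n^{\delta/4}$, and using monotonicity again, we obtain
\begin{equation}\label{eq:trace}
\tr Q_t=O(\ln n)\ \text{ for }t\geq2t_0,\qquad\tr Q_t=O(1)\ \text{ for }t\geq n^{\delta/4}.
\end{equation}
These bounds do not involve the percolation, so we are free to change $K$.
\medskip

\noindent\emph{Step 3: the critical scale.} Take $K=n^{1/3}$. Let $6t_0\leq t\leq K$, and put $x=t/K$. By \eqref{eq:trace} we have $\tr Q_{t/3}=O(x^{-1/4})$ in this whole range. Let
$$M=x^{-1/2}\qquad\text{and}\qquad D=\{v\in H: Q_{t/3}(v,v)\leq M/n\}.$$
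Then $|H\setminus D|\leq\frac nM\tr Q_{t/3}=O(x^{1/4}n)$. Let $Q$ be as in Lemma~\ref{lem:three}. The quantity $\frac1n\mathbf 1^TQ\mathbf 1$ is the probability that a walk with law $\mu_{t/3}/n$ stays in $H$ and has both ends in $D$. This probability is at least
$$1-(1+t)\frac{|V\setminus H|}n-2\,\frac{|H\setminus D|}n=1-O(x^{1/4}).$$
As $Q$ is positive definite, $\tr Q^3\geq(\frac1n\mathbf 1^TQ\mathbf 1)^3\geq1-O(x^{1/4})$. Since $n=K^3$, Lemma~\ref{lem:three} now yields
$$e^{-3x}\,\Gamma(t)\geq1-O(x^{1/4})-O(x^{1/2}\Lambda/K).$$
Let $\kappa\in(0,1]$ be a constant. We integrate over $6t_0\leq t\leq\kappa K$ and apply Lemma~\ref{lem:loops}. This gives
\begin{equation}\label{eq:U1}
U_1\geq\frac12\ln\frac{\kappa K}{6t_0}-c_1-c_1\sqrt\kappa\,\frac\Lambda K,
\end{equation}
where $c_1\geq 1$ is an absolute constant that does not depend on $\kappa$.

The last term is compensated by the difference $U-U_1$. For $\ell\leq K$ we have $1-(1+1/K)^{-\ell}\geq1-2^{-\ell/K}\geq\ell/(2K)$. Lemma~\ref{lem:long}, applied with $R=K,2K,4K,\dots$, gives $\sum_{\ell>K}\ell a_\ell=O(n/K^2)=O(K)$. Hence
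\begin{equation}\label{eq:UU1}
U-U_1\geq\frac\Lambda{2K}-O(1).
\end{equation}
Choose $\kappa=1/(2c_1)^2$, and add \eqref{eq:U1} and \eqref{eq:UU1}. The terms containing $\Lambda$ cancel, and we obtain
$$U\geq\frac12\ln\frac{n^{1/3}}{\ln n}-O(1).$$
By Lemma~\ref{lem:janson}, $\Phi(G)=O(n^{-1/6}\sqrt{\ln n})$. This completes the proof of Theorem~\ref{th:cubic}.\qed

\section{Theorem~\ref{th:WLD} revisited}\label{sec:revisited}

We did not use Theorem~\ref{th:WLD}, and Section~\ref{sec:poly} contains a short proof of it. For $d\geq4$ every term of the last sum in \eqref{eq:Delta} is non-negative by Lemma~\ref{lem:compare}, and for $d=3$ the statement is just $F(G)\leq2^{e(G)}$. The route to this theorem described in \cite{BC2} goes through the conjectured negative correlation of two edges in a uniform spanning forest. That conjecture is now known for adjacent edges \cite{BBC,Pur}. Our arguments neither use it nor settle it.

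A graph has at most as many acyclic orientations as spanning forests, since these numbers are the values $T_G(2,0)$ and $T_G(2,1)$ of the Tutte polynomial. So the upper bounds of Theorems~\ref{th:main} and \ref{th:cubic} also hold for acyclic orientations.

We have not tried to optimize the constants, and our methods do not give an asymptotic formula. The logarithm in the lower bounds comes from the girth of the random graph, and in the upper bounds from the time after which contractible walks become negligible. We only know these two scales to agree up to a constant factor.

\begin{Prob}
For fixed $d\geq4$, does $\frac{n}{\ln n}\,\beta_d^{-n}F(n,d)$ converge as $n\to\infty$ through the even integers?
\end{Prob}

\end{document}
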